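\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\HH{\mathcal{H}}
\def\one{\mathbf{1}}
\def\Eb{\overline{E}}
\def\Jb{\overline{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mn}{min}

\begin{document}

\title{The sharp interface limit of optimally controlled invasion fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Invasive populations spread as fronts, which a control can slow down or push back. Bressan, Chiri and Salehi proposed to replace the controlled reaction-diffusion equation by a problem for a moving set, in which each piece of the boundary is charged the cost of the best planar traveling wave. They left open the identification of the $\Gamma$-limit, and Bianchini and Trifone have shown that the proposed cost cannot always be the right one. In this article, we determine the $\Gamma$-limit at every bounded moving set, in every dimension $d\geq2$, for invading monostable and bistable reactions, and for every finite convex cost of the total effort. It is a moving set functional whose effort function is given by a cell formula. For monostable reactions, we prove that planar waves are optimal among all strategies. For nearly balanced bistable cubics, they are beaten at every speed by an arbitrarily large factor, even after their cost has been convexified.
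\end{abstract}

\section{Introduction}

An invasive population, such as a mosquito species entering a new territory, typically advances as a front, and the measures taken against it are concentrated near this front. Their effect is commonly described by a reaction-diffusion equation with a control, see e.g.\ \cite{ALV,BCS1}. Optimal controls for such equations are rarely explicit. On the scale of a region, however, the front is thin, and one may hope to keep track of the infested set only.

This program was started by Bressan, Chiri and Salehi \cite{BCS1}. They compute the least effort $E(c)$ needed to make a planar wave retreat at speed $c$, and they charge a moving set $E(c)$ per unit of boundary. The resulting geometric problems have since been studied for their own sake \cite{BCS2,BMS}. It is proved in \cite{BCS1} that the cost of a regular motion is a limit of costs of solutions to the rescaled equation. The identification of the $\Gamma$-limit is left open there, with two partial results for concave monostable reactions: $E$ is convex, and traveling profiles $U(x_1-ct,x_2)$ are no cheaper than planar ones. The missing lower bound is Question~1 in the survey \cite{Bressan}.

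Recently, Bianchini and Trifone \cite{BT1,BT2} proved that $E$ may fail to be convex for bistable reactions, so that the candidate limit is not always lower semicontinuous. They state the determination of the correct $\Gamma$-limit as an open problem.

In this paper, we solve this problem in dimension $d\geq 2$. The $\Gamma$-limit exists at every bounded moving set and has the form proposed in \cite{BCS1}, but with an effective effort $\Eb\leq E$ obtained by minimizing over fronts that oscillate in space and time. In the monostable case, $\Eb=E$. In the bistable case, $\Eb$ can be far below the convex envelope of $E$.

Our problem is related to the work of Almeida, Duprez, Privat and Vauchelet \cite{ADPV} on sterile mosquito releases of least $L^1$ norm, for a model without space. They use the monotonicity of the system to cut, shift and paste trajectories, waiting at the persistence equilibrium being free. It follows that the optimal population is monotone in time, and its singular control is written as a feedback of the state. Both arguments have loose analogues for the parabolic equation. Pasting by comparison leads to the cell formula. Writing the multiplier of the optimal front as a feedback of the density, in the spirit of their singular control, and evaluating it on an arbitrary solution, gives the sharp monostable bound.

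Several tools are borrowed. The monostable bound uses the inequality of Modica and Mortola \cite{MM}, and our dual formula for $E$ extends the variational principle of Benguria and Depassier \cite{BD} for the uncontrolled speed. Cell formulas and De Giorgi's averaging over layers are classical for phase transition energies, see e.g.\ \cite{ABC}, and the blow-up method is due to Fonseca and M\"uller \cite{FMu}. The influence of fragmentation on bistable dynamics is studied in \cite{AHR}. Finally, it is announced in \cite{BT1} that the limit is trivial for a population which does not invade. Lemma~\ref{lem:balanced} below is a statement of this kind, and we give a proof.

The paper is organized as follows. Section~\ref{sec:model} presents the model and two properties of its dynamics, which are proved in Appendix~\ref{app}. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:comments} comments on the method and on its scope.

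\section{Mathematical modelling}\label{sec:model}

\subsection{The controlled equation}

Let $d\geq2$, $T>0$ and $Q=(0,T)\times\RR^d$. We write $z=(t,x)\in\RR^{d+1}$, and $\xi=(\xi_t,\xi_x)$ for vectors. The symbol $\nabla$ is the gradient in $z$, whereas $\Delta$ acts on $x$ only. The density $u\in[0,1]$ of the population obeys
\begin{equation}\label{S}\tag{$\mathcal S_\eps$}
\partial_tu=\eps\Delta u+\frac1\eps f(u)-\alpha\,g(u),
\end{equation}
where
\begin{itemize}
\item $\eps>0$ is the width of the fronts, and $\alpha(t,x)\geq0$ is the control;
\item $f\in C^2([0,1])$ is the growth term, with $f(0)=f(1)=0$ and $f'(1)<0$;
\item $g$ is Lipschitz and nondecreasing on $[0,1]$, and positive on $(0,1]$. The choices made in \cite{BCS1} are $g=1$ and $g(u)=u$.
\end{itemize}
We work in one of the two following cases:
\begin{itemize}
\item[(M)] $f'(0)>0$, $f>0$ on $(0,1)$, and $g(0)>0$;
\item[(B)] $f'(0)<0$, $f$ has exactly one zero $a$ in $(0,1)$, and $f'(a)>0$.
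\end{itemize}
Unless otherwise stated, the population is invasive, in the sense that
\begin{equation}\label{H}\tag{$\mathcal H$}
\int_0^1f(s)\,ds>0 .
\end{equation}
It is convenient to set $f(s)=f'(1)(s-1)$ and $g(s)=g(1)$ for $s>1$.

Let $\mathcal U_\eps$ be the set of pairs $(u,\alpha)$, with $u:Q\to[0,1]$ measurable and $0\leq\alpha\in L^1(Q)$, which solve \eqref{S} in the sense of distributions. The cost of a control is
\[
J(\alpha)=\int_0^T\phi\Big(\int_{\RR^d}\alpha(t,x)\,dx\Big)dt,
\]
where $\phi:[0,\infty)\to[0,\infty)$ is convex, $\phi(0)=0$ and $\phi\not\equiv0$. No growth condition is imposed on $\phi$.

We shall also need functions which are not solutions. Set
\[
L_\eps u=\eps\Delta u+\frac1\eps f(u)-\partial_tu,\qquad e_\eps(u)=\frac{[L_\eps u]_+}{g(u)},
\]
with $0/0=0$. A \emph{state} is a function $u$ with values in $[0,1]$ such that either $L_\eps u\in L^1_{\rm loc}$, or $u$ is continuous and $L_\eps u$ is a Radon measure. In the second case, $e_\eps(u)$ is a measure. If $(u,\alpha)\in\mathcal U_\eps$, then $u$ is a state and $e_\eps(u)\leq\alpha$. We note the scaling rule
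\begin{equation}\label{scaling}
\int_Ae_{\eps/r}\big(u(z+r\,\cdot)\big)=r^{-d}\int_{z+rA}e_\eps(u).
\end{equation}

\subsection{Planar fronts}

A controlled planar front of speed $c$ is a nondecreasing Lipschitz function $U$ such that
\begin{equation}\label{front}
U''+cU'+f(U)=\mu,\qquad U(-\infty)=0,\quad U(+\infty)=1,
\end{equation}
for some measure $\mu\geq0$. It represents the density $U(x_1-ct)$, so that the population retreats when $c>0$. Let $c^*$ be the largest speed for which \eqref{front} has a solution with $\mu=0$. This speed exists and is negative under \eqref{H}, see \cite{AW,FM}. Following \cite{BCS1}, the \emph{planar effort} is
\[
E(c)=\inf\Big\{\int_\RR\frac{d\mu}{g(U)}:\ (U,\mu)\text{ solves \eqref{front}}\Big\}\quad\text{for }c\geq c^*,
\]
and we set $E(c)=0$ for $c<c^*$.

\subsection{Invasion and extinction properties}

We record two facts, whose proofs are given in Appendix~\ref{app}. The first one says that a small control cannot stop an established population.

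\begin{proposition}[Invasion]\label{prop:inv}
Let $0<c<|c^*|$. There exist a ball $B\subset\RR^d$ centered at $0$ and $\eta_0\in(0,|B|)$ such that, for every $\eta\in(0,\eta_0]$, there are $\tau,M,\gamma>0$ with the following property. Let $D=[0,2\tau]\times B_M$, and let $u:D\to[0,1]$ be continuous, with $\partial_tu,\nabla_x^2u\in L^2_{\rm loc}$. If
\[
\int_B(1-u(0,x))\,dx\leq\eta\qquad\text{and}\qquad\int_D[L_1u]_+\leq\gamma,
\]
then $\int_{y+B}(1-u(s,x))\,dx\leq\eta$ whenever $\tau\leq s\leq2\tau$ and $|y|\leq cs$.
\end{proposition}

The second one concerns a balanced reaction, for which \eqref{H} fails. Infested strips then die out, however wide they are, if they fill a small enough fraction of the space.

\begin{proposition}[Extinction]\label{prop:ext}
Let $f(u)=u(1-u)(u-\frac12)$. There is an integer $M\geq4$ such that the following holds for all large $\ell$. Let $w_0$ be $M\ell$-periodic, equal to $1$ for $|x|\leq\ell$ and to $\frac14$ for $\ell<|x|\leq M\ell/2$. Then the solution of $\partial_tw=\partial_{xx}w+f(w)$ starting from $w_0$ tends to $0$ uniformly as $t\to\infty$.
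\end{proposition}

\section{The limit control problem}\label{sec:main}

\subsection{Statement of the problem}

A moving set $t\mapsto\Omega(t)$ is identified with a subset $\Omega$ of $Q$. Our question is the following.
\begin{center}
\textit{What is the least cost of solutions of \eqref{S} that converge to $\one_\Omega$ as $\eps\to0$?}
\end{center}
To answer it, we first fix a reference profile. Choose $\theta_0\in(0,\frac12)$ and $\kappa_0\in(0,1)$ such that $f'\leq-\kappa_0$ on $[1-\theta_0,\infty)$, and also on $[0,\theta_0]$ in case (B). Set $\lambda=\kappa_0/13$. Let $\psi:\RR\to(0,1]$ be smooth and nondecreasing, with $\psi(s)=e^{\lambda s}$ for $s\leq-1$ and $\psi(s)=1$ for $s\geq1$.

Let $\nu\in\RR^{d+1}$ be a unit vector and $\Sigma$ an open cube of $\nu^\perp$, of any size and orientation. A \emph{periodic front} with normal $\nu$ and cell $\Sigma$ is a smooth function $w:\RR^{d+1}\to(0,1]$, periodic along the edges of $\Sigma$, which equals $\psi(z\cdot\nu)$ on the cylinder $\Sigma+\RR\nu$ outside a compact subset of this cylinder. We define
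\begin{equation}\label{cell}
\boxed{G(\nu)=\inf_{\Sigma,\,w}\ \frac1{\HH^d(\Sigma)}\int_{\Sigma+\RR\nu}e_1(w)\,dz}
\end{equation}
and we call the minimized quantity the \emph{mean cost} of $w$. We extend $G$ to $\RR^{d+1}$ by positive $1$-homogeneity. By rotation invariance, $G(\xi)$ depends only on $\xi_t$ and $|\xi_x|$. The \emph{effective effort} is
\[
\Eb(c)=G(-c,n),\qquad c\in\RR,\quad n\in\RR^d,\ |n|=1 .
\]

Let $\Omega\subset Q$ be bounded and of finite perimeter in $Q$, with reduced boundary $\partial^*\Omega$ and inner normal $\nu$. Its effort is the measure on $(0,T)$ given by
\[
m_\Omega(I)=\int_{\partial^*\Omega\cap(I\times\RR^d)}G(\nu)\,d\HH^d .
\]
For a measure $m\geq0$ on $(0,T)$ with Lebesgue decomposition $m_a\,dt+m_s$, we write
\[
\mathcal I(m)=\int_0^T\phi(m_a)\,dt+\phi^\infty m_s((0,T)),\qquad\phi^\infty=\lim_{s\to\infty}\frac{\phi(s)}s\in(0,\infty],
\]
with $\infty\cdot0=0$. We set $\Jb(\Omega)=\mathcal I(m_\Omega)$, and $\Jb(\Omega)=+\infty$ if the perimeter of $\Omega$ is infinite. For a smooth motion with inward normal speed $\beta$, this reads
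\[
\Jb(\Omega)=\int_0^T\phi\Big(\int_{\partial\Omega(t)}\Eb(\beta)\,d\HH^{d-1}\Big)dt .
\]
The functional proposed in \cite{BCS1} is the same one with $E$ in place of $\Eb$.

\subsection{Main results}

\begin{theorem}\label{thm:gamma}
Assume \textup{(M)} or \textup{(B)}, and \eqref{H}. Let $\Omega\subset Q$ be bounded and measurable.
\begin{enumerate}
\item \textsf{Effective effort:} $G$ is finite and convex, and it vanishes exactly on the cone $\mathcal K=\{\xi_t\geq|c^*||\xi_x|\}$. Moreover, $\Eb\leq E$.
\item \textsf{Lower bound:} if $\eps_k\to0$, $(u_k,\alpha_k)\in\mathcal U_{\eps_k}$ and $u_k\to\one_\Omega$ in $L^1_{\rm loc}(Q)$, then
\[\liminf_{k\to\infty}J(\alpha_k)\geq\Jb(\Omega).\]
\item \textsf{Upper bound:} if $\Jb(\Omega)<\infty$, there exist $(u_\eps,\alpha_\eps)\in\mathcal U_\eps$, with $\alpha_\eps\in L^\infty(Q)$, such that $u_\eps\to\one_\Omega$ in $L^1(Q)$ and $J(\alpha_\eps)\to\Jb(\Omega)$ as $\eps\to0$.
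\end{enumerate}
\end{theorem}

Thus $\Jb$ is the $\Gamma$-limit of the costs, and $G$ does not depend on the choice of $\psi$. Being convex and even in $\xi_x$, the function $G$ is nondecreasing in $|\xi_x|$. Hence $\Eb$ is convex and $\Eb(c)-c\Eb{}'(c)\geq0$. These two properties are assumed in the theory of moving sets \cite{BCS2}. The first one can fail for $E$, but both always hold for the true limit.

We next compare $\Eb$ with $E$.

\begin{theorem}\label{thm:mono}
Assume \textup{(M)}.
\begin{enumerate}
\item \textsf{Optimality of planar fronts:} for every $c\in\RR$,
\begin{equation}\label{dual}
\Eb(c)=E(c)=\sup_q\Big\{c\int_0^1q\,ds+2\int_0^1\sqrt{-qq'f}\,ds\Big\},
\end{equation}
where $q$ ranges over the nonincreasing $C^1$ functions such that $0\leq q\leq1/g$.
\item \textsf{Compactness:} if $\eps_k\to0$, $(u_k,\alpha_k)\in\mathcal U_{\eps_k}$ and $J(\alpha_k)$ is bounded, then a subsequence of $(u_k)$ converges in $L^1_{\rm loc}(Q)$ to a characteristic function.
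\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bi}
Let $f(u)=u(1-u)(u-a)$ with $0<a<\frac12$, so that $c^*=-(1-2a)/\sqrt2$, and let $g$ be fixed. There are numbers $\sigma_a$, tending to $0$ as $a\uparrow\frac12$, such that
\[
0<\Eb(c)\leq\sigma_a\,(c-c^*)\qquad\text{and}\qquad E(c)\geq\frac{c-c^*}{6\,g(1)}\qquad\text{for all }c>c^* .
\]
\end{theorem}

Let us comment on the last result. The function $(|c^*||\xi_x|-\xi_t)_+/(6g(1))$ is convex and lies below $|\xi_x|E(-\xi_t/|\xi_x|)$. The lower bound on $E$ therefore survives convexification. For $a$ close to $\frac12$, the $\Gamma$-limit is thus neither the functional of \cite{BCS1} nor its relaxation. In particular, the time-integrated form of the inequality in \cite[Question~1]{Bressan} fails by a factor at least $1/(6g(1)\sigma_a)$ for every smooth motion of positive cost. By Theorem~\ref{thm:mono}, the same inequality is true in the monostable case.

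\begin{remark}
In the limit, growing faster than the natural speed $|c^*|$ is free, even though the control can only remove individuals. The reason is that thin refuges can be kept alive at a vanishing cost, and then used to repopulate a region quickly.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:gamma}}

Lemmas~\ref{lem:paste}--\ref{lem:tile} do not use \eqref{H}. The letter $C$ denotes constants independent of $\eps$.

We begin with the rules for cutting and pasting. A smooth function $\ell$ is called an \emph{$\eps$-phase} if $|\nabla\ell|\leq3$ and $\eps|\Delta\ell|\leq1$. For $\tau>0$, let $h_\tau$ be smooth, even and convex, with $h_\tau(s)=|s|$ for $|s|\geq\tau$, and set
\[
\mn_\tau(u,v)=\tfrac12\big(u+v-h_\tau(u-v)\big).
\]
This quantity lies between $\min(u,v)-\tau$ and $\min(u,v)$, and equals the latter where $|u-v|\geq\tau$.

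\begin{lemma}\label{lem:paste}
There is a constant $C=C(f,g,\psi)$ with the following properties.
\begin{enumerate}
\item If $u\geq0$ is smooth and $\rho$ is a finite sum of functions $e^{\lambda\ell/\eps}$, each $\ell$ being an $\eps$-phase, then
$e_\eps(u+\rho)\leq e_\eps(u)+\frac C\eps\,\rho\,\one_{\{u<1-\theta_0\}}$.
\item If $\ell$ is an $\eps$-phase, then $e_\eps(\psi(\ell/\eps))\leq\frac C\eps\,\psi(\ell/\eps)\one_{\{\ell<\eps\}}$.
\item If $u$ and $v$ are smooth and positive near a compact set $K$, then
\[
\limsup_{\tau\to0}\int_Ke_\eps(\mn_\tau(u,v))\leq\int_{K\cap\{u\leq v\}}e_\eps(u)+\int_{K\cap\{v\leq u\}}e_\eps(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\eps^2\Delta\rho-\eps\partial_t\rho\leq(9\lambda^2+4\lambda)\rho\leq\kappa_0\rho$. Hence $L_\eps(u+\rho)\leq L_\eps u+R/\eps$, where $R=f(u+\rho)-f(u)+\kappa_0\rho\leq C\rho$. This remainder is nonpositive if $u\geq1-\theta_0$, and also if $u+\rho\leq\theta_0$ in case (B). In the remaining situations, $g(u+\rho)$ is bounded below by a positive constant. We conclude with $g(u+\rho)\geq g(u)$.

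(ii) Where $\ell<-\eps$, apply (i) with $u=0$. Where $|\ell|\leq\eps$, the function $\psi(\ell/\eps)$ is bounded below and $|L_\eps\psi(\ell/\eps)|\leq C/\eps$. Where $\ell\geq\eps$, the cost is zero.

(iii) Set $p=\frac12(1-h_\tau'(u-v))\in[0,1]$. The convexity of $h_\tau$ gives
\[
L_\eps\mn_\tau(u,v)\leq pL_\eps u+(1-p)L_\eps v+C\tau/\eps .
\]
So the integrand is bounded on $K$ as $\tau\to0$, and its upper limit is at most $e_\eps(u)\one_{\{u\leq v\}}+e_\eps(v)\one_{\{v\leq u\}}$. Fatou's lemma applies.
\end{proof}

Note that $\psi(s)\one_{\{s<1\}}\leq Ce^{-\lambda|s|}$. By (ii), every periodic front satisfies $e_1(w)\leq C_we^{-\lambda|z\cdot\nu|}$, and $G$ is finite.

\begin{lemma}\label{lem:reg}
Let $u$ be a state on an open set $A$, let $A'\Subset A$ be open, and let $\eta>0$. There is a smooth function $v$ with values in $(0,1]$, defined near $\overline{A'}$, such that $\|v-u\|_{L^1(A')}\leq\eta$ and $\int_{A'}e_\eps(v)\leq\int_Ae_\eps(u)+\eta$.
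\end{lemma}

\begin{proof}
We may assume that $A$ is bounded. Set $u_\theta=\theta+(1-\theta)u\geq u$. Then
\[
\eps\big(L_\eps u_\theta-(1-\theta)L_\eps u\big)=f(u_\theta)-f(u)+\theta f(u)\leq C\theta,
\]
and in case (B) this quantity is nonpositive where $u_\theta\leq\theta_0$. Therefore $e_\eps(u_\theta)\leq e_\eps(u)+C\theta/\eps$. Fix a small $\theta$ and let $v=u_\theta*\varrho_\delta$, with $\varrho_\delta$ a standard mollifier. Then
\[
[L_\eps v]_+\leq[L_\eps u_\theta]_+*\varrho_\delta+\eps^{-1}|f(v)-f(u_\theta)*\varrho_\delta|,
\]
and the last term tends to $0$ in $L^1(A')$ as $\delta\to0$. Moreover, $1/g(v)$ is bounded by $1/g(\theta)$ and tends to $1/g(u_\theta)$ almost everywhere, and locally uniformly if $u$ is continuous. For both kinds of states, it follows that $\limsup_{\delta\to0}\int_{A'}e_\eps(v)\leq\int_Ae_\eps(u_\theta)$.
\end{proof}

The next lemma turns any transition across a hyperplane into a periodic front.

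\begin{lemma}\label{lem:cube}
Let $\mathcal C$ be an open unit cube centered at $0$ with a face orthogonal to the unit vector $\nu$. If $\eps_k\to0$ and the states $u_k$ converge to $\one_{\{z\cdot\nu>0\}}$ in $L^1(\mathcal C)$, then $\liminf_k\int_{\mathcal C}e_{\eps_k}(u_k)\geq G(\nu)$.
\end{lemma}

\begin{proof}
We drop the index $k$ and use orthonormal coordinates $(y,s)$, $s=z\cdot\nu$, in which $\mathcal C=\Sigma\times(-\frac12,\frac12)$ and $\Sigma=(-\frac12,\frac12)^d$. Fix $h\in(0,\frac1{16})$. The constants $C$ below do not depend on $h$. By Lemma~\ref{lem:reg}, we may assume that $u$ is smooth and positive near the closure of $\mathcal C'=(1-h)\mathcal C$.

Let $\zeta\in C_c^\infty(\Sigma;[0,1])$ be equal to $1$ on $\Sigma'=\{|y|_\infty\leq\frac12-2h\}$, with $|\nabla\zeta|\leq1/h$. Let $\zeta_0\in C_c^\infty((-\frac12,\frac12);[0,1])$ be equal to $1$ on $[-\frac14,\frac14]$, with $|\zeta_0'|\leq8$. For $b\in(h,2h)$, set
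\[
p_b=\psi\Big(\frac{s+b\,\zeta(y)\zeta_0(s)}\eps\Big),\qquad
\rho_b=e^{\lambda(s-b)/\eps}+e^{-\lambda(s+\frac14)/\eps}+\sum_{i,\pm}e^{\lambda(\pm y_i-\frac12+h)/\eps}.
\]
For small $\eps$, Lemma~\ref{lem:paste} applies to both functions, and $\rho_b\geq2$ near $\partial\mathcal C'$. Let $v=\mn_\tau(u+\rho_b,p_b)$ in $\mathcal C'$ and $v=p_b$ elsewhere in $\Sigma\times\RR$. For small $\tau$, the periodic extension of $v(\eps\,\cdot)$ is a periodic front. Using \eqref{scaling} and letting $\tau\to0$, we get
\[
G(\nu)\leq\int_{\mathcal C'}e_\eps(u)+I_1(b)+I_2(b),\qquad
I_1(b)=\frac C\eps\int_{\mathcal C'\cap\{\rho_b\leq p_b\}}\rho_b\,\one_{\{u<1-\theta_0\}},
\]
where $I_2(b)$ is the integral of $e_\eps(p_b)$ over $(\Sigma\times\RR)\setminus(\mathcal C'\cap\{u+\rho_b<p_b\})$.

We average over $b$. Both integrands are at most $Cp_b/\eps\leq C\eps^{-1}e^{\lambda(s+2h)/\eps}$, so the region $s<-3h$ contributes $o(1)$. From now on, $s\geq-3h$.

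In $I_1$, each term of $\rho_b$ is at most $1$, and in particular $s\leq b$. The terms involving $y_i$ contribute at most $Ch$, and the second term contributes $o(1)$. The first term contributes $o(1)$ on $\{s\leq0\}$. On $\{s>0\}$, its averaged contribution is at most $\frac Ch|\mathcal C'\cap\{s>0,\ u<1-\theta_0\}|=o(1)$.

In $I_2$, the region $y\notin\Sigma'$ contributes at most $C|\Sigma\setminus\Sigma'|\leq Ch$. For $y\in\Sigma'$, the integrand vanishes unless $s+b<\eps$. In that case $s<0$, $\rho_b=o(1)$ uniformly, and $p_b\leq\min(u+\rho_b,Ce^{-\lambda|s+b|/\eps})$. Thus
\[
e_\eps(p_b)\leq\frac C\eps\,e^{-\lambda|s+b|/(2\eps)}\,(u+o(1))^{1/2},
\]
and the averaged contribution is at most $\frac Ch\int_{\mathcal C'\cap\{s<0\}}(u+o(1))^{1/2}=o(1)$.

We obtain $G(\nu)\leq\liminf\int_{\mathcal C}e_\eps(u)+Ch$, and we let $h\to0$.
\end{proof}

Let us now assemble periodic fronts. A \emph{polyhedron} $P$ is a finite union of closed $(d+1)$-dimensional simplices. We split $\partial P$ into finitely many closed convex $d$-dimensional faces $\Gamma_j$, with disjoint relative interiors, such that $P$ coincides with a half-space of inner normal $\nu_j$ near each relatively interior point of $\Gamma_j$. We say that $P$ is \emph{transversal} if $\nu_{j,x}\neq0$ for every face that meets $\overline Q$. By the coarea formula, the effort of $P\cap Q$ then has the bounded density
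\begin{equation}\label{EP}
\mathcal E_P(t)=\sum_j\frac{G(\nu_j)}{|\nu_{j,x}|}\,\HH^{d-1}(\Gamma_j(t)),
\end{equation}
where $\Gamma_j(t)$ is the slice of $\Gamma_j$ at time $t$.

\begin{lemma}\label{lem:tile}
Let $P$ be a polyhedron and $\eta>0$. For small $\eps$, there are smooth functions $v_\eps:\RR^{d+1}\to(0,1]$ such that:
\begin{enumerate}
\item $v_\eps=1$ at the points of $P$ farther than $C\eps$ from $\partial P$, $v_\eps\leq Ce^{-\lambda\dist(\cdot,P)/\eps}$, and $e_\eps(v_\eps)\leq Cv_\eps/\eps$;
\item $\limsup_{\eps\to0}\int_Ae_\eps(v_\eps)\leq\sum_jG(\nu_j)\HH^d(\Gamma_j\cap A)+\eta$ for every closed set $A$;
\item if $P$ is transversal, $\limsup_{\eps\to0}J(e_\eps(v_\eps))\leq\int_0^T\phi(\mathcal E_P)\,dt+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $h\in(0,1)$, and choose periodic fronts $w_j$ with normal $\nu_j$ and mean cost $G_j<G(\nu_j)+h$. If $\nu_{j,x}\neq0$, the space $Z_j=\nu_j^\perp\cap\{t=0\}$ has dimension $d-1\geq1$. Composing $w_j$ with a small rotation that fixes $\nu_j$ changes its mean cost only slightly. A generic such rotation ensures that no nonzero vector of the period lattice of $w_j$ is orthogonal to $Z_j$, and we assume that this holds.

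Let $\ell_\eps$ be the signed distance to $\partial P$, positive inside, convolved with a radial mollifier of radius $C\eps$. For a suitable $C=C(d)$, it is an $\eps$-phase, and
\[
\eps\,e_\eps(\psi(\ell_\eps/\eps))\leq C_0e^{-\lambda\dist(\cdot,\partial P)/\eps},
\]
with $C_0$ independent of $h$. Write $z=y_j+s_j\nu_j$ with $y_j$ in the hyperplane of $\Gamma_j$, and fix $z_j\in\Gamma_j$. For some $h'\in(0,h)$, the boxes
\[
K_j=\{y_j\in\Gamma_j,\ \dist(y_j,\partial\Gamma_j)\geq h/2,\ |s_j|\leq h'\}
\]
are disjoint, and $\ell_\eps=s_j$ on $K_j$ for small $\eps$. We define $v_\eps$ as $\psi(\ell_\eps/\eps)$, except that in $K_j$ we replace it by $w_j((z-z_j)/\eps)$ over each period cell contained in the base of $K_j$. This function is smooth and satisfies (i).

Let $A_j=e_1(w_j)$, and let $N_j$ be the closed $h$-neighborhood of $\partial\Gamma_j$ in the hyperplane of $\Gamma_j$. Considering a face nearest to $z$, we find
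\begin{equation}\label{pointwise}
e_\eps(v_\eps)(z)\leq\frac1\eps\sum_j\Big[\one_{\Gamma_j}(y_j)\,A_j\Big(\frac{z-z_j}\eps\Big)+C_0\one_{N_j}(y_j)\,e^{-\lambda|s_j|/\eps}\Big]+Ce^{-(1+|z|)/(C\eps)},
\end{equation}
where the last term accounts for the points at distance at least $h'$ from $\partial P$. The right-hand side converges narrowly to $\sum_j(G_j\HH^d|_{\Gamma_j}+2C_0\lambda^{-1}\HH^d|_{N_j})$. This gives (ii) for small $h$.

For (iii), fix $t\in(0,T)$. The faces which do not meet $\overline Q$ contribute $o(1)$ if $h$ is small. For another face, parametrize the slice at time $t$ by $z=z_t+\zeta+\eps r(0,n)$, where $z_t$ is a point of the hyperplane of $\Gamma_j$ at time $t$, $\zeta\in Z_j$, $r\in\RR$ and $n=\nu_{j,x}/|\nu_{j,x}|$. For fixed $r$, the function $\zeta\mapsto A_j((z-z_j)/\eps)$ converges weakly-$*$ to the mean value of $A_j$ on the hyperplane $\{z\cdot\nu_j=r|\nu_{j,x}|\}$. Indeed, this holds for trigonometric polynomials because no nonzero frequency is orthogonal to $Z_j$, and $A_j$ is continuous. Since $A_j\leq Ce^{-\lambda|z\cdot\nu_j|}$, we deduce from \eqref{pointwise} that $\int e_\eps(v_\eps)(t,x)\,dx$ is bounded uniformly in $t$ and $\eps$, and that its upper limit is at most
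\[
\sum_j\frac1{|\nu_{j,x}|}\Big(G_j\,\HH^{d-1}(\Gamma_j(t))+\frac{2C_0}\lambda\,\HH^{d-1}(N_j(t))\Big).
\]
As $h\to0$, this expression stays bounded and tends to $\mathcal E_P(t)$ for almost every $t$. Fatou's lemma in $\eps$, followed by dominated convergence in $h$, yields (iii).
\end{proof}

The cost does not visibly control $\nabla u$. The perimeter bound comes instead from the invasion property.

\begin{lemma}\label{lem:coerc}
Let $0<c<|c^*|$. There is a constant $C_c$ with the following property. If $\eps_k\to0$, if smooth states $u_k$ converge to $\one_\Omega$ in $L^1_{\rm loc}(A)$ for some open set $A$, and if $e_{\eps_k}(u_k)$ converges weakly-$*$ to a Radon measure $\mu$, then
\[
\partial_t\one_\Omega+y\cdot\nabla_x\one_\Omega\geq-C_c\,\mu\quad\text{in }\mathcal D'(A),\qquad\text{for all }|y|\leq c .
\]
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:inv} with $\eta=\eta_0$ and write $\eps=\eps_k$. Let $\chi_k(t,x)=1$ if $\int_B(1-u_k(t,x+\eps x'))\,dx'\leq\eta_0$, and $\chi_k(t,x)=0$ otherwise. Since $0<\eta_0<|B|$, we have $\chi_k\to\one_\Omega$ in $L^1_{\rm loc}(A)$. The proposition and \eqref{scaling} give
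\[
\chi_k\big(z+\eps\tau(1,y)\big)-\chi_k(z)\geq-\frac{g(1)}{\gamma\,\eps^d}\int_{z+\eps D}e_\eps(u_k).
\]
Dividing by $\eps\tau$ and passing to the limit, we obtain the claim with $C_c=g(1)|D|/(\gamma\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}(i)]
Let $\xi=\xi_1+\xi_2$, where $\xi_1$ and $\xi_2$ are linearly independent and $|\xi|=1$. Approximate the half-space $\{z\cdot\xi>0\}$ by finer and finer staircases, truncated outside a large box, whose faces have inner normals $\xi_1/|\xi_1|$ and $\xi_2/|\xi_2|$. The areas of these two families of faces in $\overline{\mathcal C}$ tend to $|\xi_1|$ and $|\xi_2|$. Lemma~\ref{lem:tile}(ii), a diagonal argument and Lemma~\ref{lem:cube} give $G(\xi)\leq G(\xi_1)+G(\xi_2)$. For collinear vectors, this inequality follows from homogeneity and $G\geq0$. Hence $G$ is convex.

Applying Lemma~\ref{lem:cube} to $U((x\cdot n-ct)/\eps)$, with $U$ as in \eqref{front}, gives $\Eb(c)\leq E(c)$ for $c\geq c^*$. In particular $G(|c^*|,n)=0$ for all unit vectors $n$, and $G=0$ on $\mathcal K$ by convexity. Applying Lemma~\ref{lem:coerc} to $w(z/\eps)$, with $w$ a periodic front, gives $C_cG(\nu)\geq c|\nu_x|-\nu_t$ for every $c\in(0,|c^*|)$. Hence $G>0$ outside $\mathcal K$.
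\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}(ii)]
We only use that $u_k$ is a state with $e_k:=e_{\eps_k}(u_k)\leq\alpha_k$. We may assume that $J(\alpha_k)$ has a finite limit. Since $\phi$ grows at least linearly, $\Lambda=\sup_k\int_Qe_k$ is finite.

Let $A\Subset Q$ be open. By Lemmas~\ref{lem:reg} and~\ref{lem:coerc}, with $c=|c^*|/2$, there is a measure $\mu_A$ of mass at most $\Lambda$ such that $\partial_t\one_\Omega\pm c\,\partial_{x_i}\one_\Omega\geq-C\mu_A$ in $A$ for all $i$. So $D\one_\Omega$ is a measure in $A$, and $|D\one_\Omega|\leq C_1\partial_t\one_\Omega+C_2\mu_A$. We test this inequality with $\chi(t)\zeta(x)$, where $\chi$ and $\zeta$ are cut-off functions and $\int|\chi'|\leq2$. As $\Omega$ is bounded, the resulting bound does not depend on the cut-offs, and $\Omega$ has finite perimeter in $Q$.

Along a subsequence, $e_k$ converges weakly-$*$ to a measure $\mu$ on $Q$. Write $\mu=\vartheta\,\HH^d|_{\partial^*\Omega}+\mu_s$, with $\mu_s$ singular with respect to $\HH^d|_{\partial^*\Omega}$. We use De Giorgi's theorem \cite[Theorem~3.59]{AFP} and the differentiation of measures. For $\HH^d$-almost every $z\in\partial^*\Omega\cap Q$, the sets $(\Omega-z)/r$ converge locally in measure to the half-space with inner normal $\nu(z)$, and $r^{-d}\mu(z+r\overline{\mathcal C})\to\vartheta(z)$ as $r\to0$. Here $\mathcal C$ is a cube as in Lemma~\ref{lem:cube}. Moreover $\limsup_k\int_{z+r\mathcal C}e_k\leq\mu(z+r\overline{\mathcal C})$. By \eqref{scaling}, a diagonal argument and Lemma~\ref{lem:cube}, we get $\vartheta(z)\geq G(\nu(z))$.

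Consequently, any weak-$*$ limit $m$ of the measures $(\int e_k\,dx)\,dt$ on $(0,T)$ satisfies $m\geq m_\Omega$. The functional $\mathcal I$ is nondecreasing, and it is weakly-$*$ lower semicontinuous by \cite[Theorem~2.34]{AFP}. Thus $\lim J(\alpha_k)\geq\mathcal I(m)\geq\Jb(\Omega)$.
\end{proof}

For the upper bound, the usual polyhedral approximation is not enough. It controls the effort only after integration in time, whereas $\phi$ may penalize short peaks heavily. We remove these peaks by cutting a mollification of $\one_\Omega$ at a random level which varies in space.

\begin{lemma}\label{lem:approx}
Let $\Omega\subset Q$ be bounded, with $\Jb(\Omega)<\infty$, and let $\eta>0$. There is a transversal polyhedron $P$ such that $|(P\triangle\Omega)\cap Q|\leq\eta$ and $\int_0^T\phi(\mathcal E_P)\,dt\leq\Jb(\Omega)+\eta$.
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$, which will be taken close to $1$.

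\medskip\noindent\textbf{Step 1: creating a margin.}
Set $G^\kappa(\xi)=\max\{G(\xi'):|\xi'-\xi|\leq\kappa|\xi|\}$. We claim that, for some $\kappa>0$,
\begin{equation}\label{margin}
G^\kappa(\nu_t/r,\nu_x)\leq r^{-2}G(\nu)\qquad\text{for every unit vector }\nu .
\end{equation}
The map $\nu\mapsto(\nu_t/r,\nu_x)$ sends $\mathcal K\setminus\{0\}$ into the interior of $\mathcal K$. For small $\kappa$, the left-hand side therefore vanishes on a fixed neighborhood of $\mathcal K$ in the sphere. Outside this neighborhood, $G$ is bounded below by a positive constant. Since $G$ is nondecreasing in $|\xi_x|$, we have $G(\nu_t/r,\nu_x)\leq G(\nu)/r$, and \eqref{margin} follows from the continuity of $G$.

Suppose that $\Omega\subset\{|x|<R\}$, and let $\widehat\Omega=\Omega\cup\{t\geq T,\ |x|<R+|c^*|t\}$. This set has locally finite perimeter in $\RR^{d+1}$, and its normals outside $Q$ belong to $\mathcal K$. Let $\Omega'$ be its image under $(t,x)\mapsto(r^6t,r^5x)$. Then $|(\Omega'\triangle\Omega)\cap Q|\to0$ as $r\to1$. Moreover, $D\one_{\Omega'}$ is the image of the measure $r^{5d+1}(\nu_t/r,\nu_x)\HH^d|_{\partial^*\widehat\Omega}$.

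Let $\widetilde m$ be $r^6$ times the image of $m_\Omega$ under $t\mapsto r^6t$, so that $\mathcal I(\widetilde m)=r^6\Jb(\Omega)$. By \eqref{margin} and $5d-1\geq9$, the time marginal of
$\mu'=G^\kappa(\nu)\HH^d|_{\partial^*\Omega'}$
is at most $r^3\widetilde m$.

\medskip\noindent\textbf{Step 2: mollification.}
From now on, constants may depend on $r$ and $\Omega$, but not on the small parameter $\delta$. Let $\varrho_\delta$ be the standard mollifier, which is positive in the open ball of radius $\delta$. Set $v=\one_{\Omega'}*\varrho_\delta$ and $H=\mu'*\varrho_\delta$, and let $F$ be the convolution of $\widetilde m$ with the time marginal of $\varrho_\delta$. By Step~1, Jensen's inequality and $\phi(s+s')\leq\phi(s)+\phi^\infty s'$,
\begin{equation}\label{HF}
\int H(t,x)\,dx\leq r^3F(t),\qquad\int_0^T\phi(F)\,dt\leq\Jb(\Omega).
\end{equation}
Let $\theta=(1-r)/4$. We claim that there is $b>0$ such that
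\begin{equation}\label{robust}
\theta\leq v(z)\leq1-\theta\quad\text{and}\quad|\xi-\nabla v(z)|\leq b/\delta\quad\Longrightarrow\quad G(\xi)\leq H(z).
\end{equation}
Take $s<1$ such that $B_{s\delta}$ carries a fraction $1-\theta/2$ of the mass of $\varrho_\delta$. Then $\Omega'$ and its complement each fill a fixed fraction of $B_{s\delta}(z)$. The relative isoperimetric inequality gives $\pi(z):=(|D\one_{\Omega'}|*\varrho_\delta)(z)\geq k/\delta$ for some $k>0$. Let $b=\kappa k$. The vector $\xi'=(\xi-\nabla v(z))/\pi(z)$ has norm at most $\kappa$, and
\[
\xi=\int_{\partial^*\Omega'}\varrho_\delta(z-\cdot)\,(\nu+\xi')\,d\HH^d .
\]
Since $G$ is convex and homogeneous, \eqref{robust} follows.

Next, consider the grid $h\delta\,\ZZ^{d+1}$ with its Kuhn triangulation, in which every simplex has an edge parallel to each axis. At the node $h\delta\,i$, round $v$ to a nearest element of $h^2(i_1+2\ZZ)$, where $i_1$ is the index along $x_1$. Let $V$ be the piecewise affine interpolant of these values. As $|\nabla^2v|\leq C/\delta^2$, a small $h$ independent of $\delta$ gives
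\begin{equation}\label{V}
|V-v|\leq\theta,\qquad|\nabla V-\nabla v|\leq\frac b{2\delta},\qquad|\partial_{x_1}V|\geq\frac h\delta .
\end{equation}
The last bound holds because the increment of $V$ along an $x_1$-edge is an odd multiple of $h^2$.

\medskip\noindent\textbf{Step 3: a random level.}
Let $(\omega_j)_{j\in\ZZ^d}$ be independent and uniform on $[0,1]$. Set
\[
\chi_j(x)=\min\Big\{1,\Big(2-\Big|\frac x{K\delta}-j\Big|_\infty\Big)_+\Big\},\qquad
\Theta(x)=2\theta+2r\dist\Big(\sum_j\omega_j\chi_j(x),\ZZ\Big),
\]
where $K$ is so large that $|\nabla\Theta|\leq\min(b,h)/(2\delta)$. On the column $D_j=\{z:|x/(K\delta)-j|_\infty\leq\frac12\}$ we have $\chi_j=1$. Hence each $\Theta(x)$ is uniform on $[2\theta,1-2\theta]$.

Let $W=V-\Theta$, and let $P$ be the closure of $\{W>0,\ t<T+1\}$. This is a polyhedron. It is transversal, because $|\partial_{x_1}W|\geq h/(2\delta)$. As $|\nabla W|\leq C/\delta$, its normals in $Q$ satisfy $|\nu_x|\geq1/C$. For every realization,
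\[
|(P\triangle\Omega')\cap Q|\leq\theta^{-1}\|v-\one_{\Omega'}\|_{L^1(Q)}\to0\qquad\text{as }\delta\to0 .
\]

A zero of $W$ near which $W$ is not affine lies on a break of $V$, on a break of some $\chi_j$, or in $\{V=2\theta\}\cup\{V=1-2\theta\}$. These form a deterministic set of locally finite $\HH^d$ measure, and $\mathbb P(W(z)=0)=0$ for each $z$. By Fubini's theorem, such zeros are almost surely $\HH^d$-negligible. At the other zeros, \eqref{robust} and \eqref{V} give $G(\nu)\leq H/|\nabla W|$.

On $D_j$, let us freeze the $\omega_i$ with $i\neq j$, and set $Y_\pm=\pm\frac{V-2\theta}{2r}-\sum_{i\neq j}\omega_i\chi_i$. At a zero of $W$, one of the two functions $Y_\pm$ equals $\omega_j$ modulo $1$, and $|\nabla W|=2r|\nabla Y_\pm|$. We integrate in $\omega_j$ and apply the coarea formula to $Y_+$ and to $Y_-$. For every Borel set $A\subset D_j\cap Q$, this gives
\[
\EE\int_{\partial P\cap A}G(\nu)\,d\HH^d\leq2\cdot\frac1{2r}\int_AH\,dz .
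\]
Together with \eqref{HF}, we get $\EE\,\mathcal E_P(t)\leq r^2F(t)$ for almost every $t\in(0,T)$.

\medskip\noindent\textbf{Step 4: concentration.}
Write $\mathcal E_P=\sum_jX_j$, where $X_j$ is the contribution of $D_j$. At most $C\delta^{-d}$ columns contribute. In a given column, $\Theta$ has a bounded number of affine pieces. Hence $X_j$ is a sum of at most $C/\delta$ terms as in \eqref{EP}, coming from convex faces of diameter at most $C\delta$, and at most $C$ of them are nonzero at any time. Each term is bounded by $C\delta^{d-1}$, and is unimodal in $t$ by the Brunn--Minkowski inequality. Therefore
\[
0\leq X_j\leq\beta_\delta:=C\delta^{d-1},\qquad\sum_j|DX_j|((0,T))\leq C\delta^{-2}.
\]

Fix $\eta'>0$. After removing finitely many points, we can split $(0,T)$ into at most $1+C\delta^{-2}/\eta'$ open intervals $I$, each of mass at most $\eta'$ for the measure $\EE\sum_j|DX_j|$. Let $X_j^I$ be the essential supremum of $X_j$ on $I$. Then
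\[
\sum_j\EE X_j^I\leq r^2F(t)+\eta'\qquad\text{for almost every }t\in I .
\]
The variable $X_j^I$ depends only on the $\omega_i$ with $|i-j|_\infty\leq2$. These variables are thus independent when $j$ runs over one of the $5^d$ classes of $\ZZ^d$ modulo $5$. Choose $\tau>0$ such that $e^\tau-1\leq\tau/r$. By convexity, $\EE\exp(\tau X_j^I/\beta_\delta)\leq\exp(\tau\,\EE X_j^I/(r\beta_\delta))$. For sums over one class, Markov's inequality gives
\[
\mathbb P\Big(\sum X_j^I>\frac1r\sum\EE X_j^I+\eta'\Big)\leq e^{-\tau\eta'/\beta_\delta}.
\]
Since $d\geq2$, these probabilities, summed over all classes and all intervals, tend to $0$ with $\delta$. So for small $\delta$ there is a realization such that $\mathcal E_P\leq rF+(r^{-1}+5^d)\eta'$ almost everywhere. We choose $\eta'$ so that the last term equals $1-r$. By convexity and \eqref{HF},
\[
\int_0^T\phi(\mathcal E_P)\,dt\leq r\Jb(\Omega)+(1-r)T\phi(1).
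\]
It remains to take $r$ close to $1$, and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}(iii)]
Let $\eta>0$ and let $P$ be given by Lemma~\ref{lem:approx}. The functions of Lemma~\ref{lem:tile} are only supersolutions, so we first add refuges to $P$. Let $\ell>0$, and choose finitely many points $x_i$ such that every point of the spatial projection of $P$ is within distance $\ell$ of one of them. Set
\[
P'=P\cup\bigcup_i\,[-1,T+1]\times\big(x_i+[-s,s]^d\big).
\]
This polyhedron is transversal, and $\mathcal E_{P'}\leq\mathcal E_P+C_\ell s^{d-1}$. We choose $s$ so small that $|P'\setminus P|\leq\eta$ and $\int_0^T\phi(\mathcal E_{P'})\,dt\leq\Jb(\Omega)+2\eta$.

Let $v_\eps$ be given by Lemma~\ref{lem:tile} for $P'$, and let $u_\eps$ solve
\[
L_\eps u_\eps=\frac{e_\eps(v_\eps)}{v_\eps}\,u_\eps\,g(u_\eps)\quad\text{for }t>0,\qquad u_\eps(0,\cdot)=v_\eps(0,\cdot).
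\]
The coefficient $e_\eps(v_\eps)/v_\eps$ is bounded, $0$ is a solution, and $v_\eps$ is a supersolution. Hence $u_\eps$ exists, has the regularity required in Proposition~\ref{prop:inv}, and satisfies $0\leq u_\eps\leq v_\eps$. It solves \eqref{S} with the control $\alpha_\eps=e_\eps(v_\eps)u_\eps/v_\eps\leq e_\eps(v_\eps)$. In particular, $\limsup J(\alpha_\eps)\leq\Jb(\Omega)+3\eta$, and $u_\eps\to0$ in $L^1(Q\setminus P')$.

Let $c=|c^*|/2$, and let $O$ be the open set of points $z=(t,x)\in P\cap Q$ such that $t>\ell/c$ and $\dist(z,\partial P)>\ell+\ell/c$. Given $z\in O$, choose $x_i$ with $|x-x_i|\leq\ell$. The broken line through $(0,x_i)$, $(t-\ell/c,x_i)$ and $z$ has speed at most $c$ and lies in the interior of $P'$. For small $\eps$, the control vanishes in a fixed neighborhood of this line, and $u_\eps(0,\cdot)=1$ near $x_i$.

We apply Proposition~\ref{prop:inv} with an arbitrarily small threshold, splitting both segments into steps of duration between $\eps\tau$ and $2\eps\tau$. It follows that $\int_B(1-u_\eps(t,x+\eps x'))\,dx'\to0$. By dominated convergence and Fubini's theorem, $u_\eps\to1$ in $L^1(O)$. For $\ell$ small, we obtain $\limsup\|u_\eps-\one_\Omega\|_{L^1(Q)}\leq3\eta$. A diagonal argument as $\eta\to0$, together with (ii), ends the proof.
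\end{proof}

\subsection{Proof of Theorem~\ref{thm:mono}}

Let $E_*(c)\geq0$ denote the supremum in \eqref{dual}. For a weight $q$ as in the theorem, set
\[
\Phi(u)=\int_0^uq\,ds,\qquad\Psi(u)=2\int_0^u\sqrt{-qq'f}\,ds .
\]
Every smooth state satisfies
\begin{equation}\label{entropy}
e_\eps(u)\geq q(u)L_\eps u=\eps\Delta\Phi(u)-\partial_t\Phi(u)+X,
\end{equation}
where, because $q'\leq0$ and $f\geq0$,
\begin{equation}\label{MM}
X:=-\eps q'(u)|\nabla_xu|^2+\frac{q(u)f(u)}\eps\geq|\nabla_x\Psi(u)| .
\end{equation}

\begin{lemma}\label{lem:low}
We have $\Eb\geq E_*$.
\end{lemma}

\begin{proof}
Let $w$ be a periodic front with normal $\nu$, and let $n\in\RR^d$ be a unit vector with $n\cdot\nu_x=|\nu_x|$. By \eqref{entropy} and \eqref{MM},
\[
e_1(w)\geq\Delta\Phi(w)-\partial_t\Phi(w)+n\cdot\nabla_x\Psi(w).
\]
The right-hand side is a divergence, so its integral over $\Sigma+\RR\nu$ is the same as for $\psi(z\cdot\nu)$. This gives $G(\nu)\geq-\nu_t\Phi(1)+|\nu_x|\Psi(1)$.
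\end{proof}

\begin{lemma}\label{lem:up}
We have $E\leq E_*$.
\end{lemma}

\begin{proof}
Let $c\geq c^*$. For a positive function $p\in C^1([0,1])$, set $\zeta=[p'+c+f/p]_+$. We first show that
\begin{equation}\label{primal}
E(c)\leq\frac{p(0)}{g(0)}+\int_0^1\frac\zeta g\,ds .
\end{equation}
By Peano's theorem, the problem $Y'=2(\zeta-c)\sqrt{Y_+}-2f$, $Y(1)=0$, has a solution on $[0,1]$. It is positive on $(0,1)$, since $Y'<0$ at any point of $(0,1)$ where $Y\leq0$. The function $\widetilde p=\sqrt Y$ solves $\widetilde p\,'+c+f/\widetilde p=\zeta$, and
\[
(p-\widetilde p)'\leq\frac f{p\widetilde p}\,(p-\widetilde p).
\]
As $p(1)>\widetilde p(1)$, it follows that $\widetilde p\leq p$. Solve $U'=\widetilde p(U)$ with $U(0)=\frac12$, and extend $U$ by $0$ or $1$ if it reaches these values. Then \eqref{front} holds, with $\mu$ equal to $\zeta(U)U'dx$ plus an atom of mass $\widetilde p(0)$ where $U$ leaves $0$. This proves \eqref{primal}.

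The right-hand side of \eqref{primal} is the maximum of
\[
\mathcal L(p,q)=\frac{p(0)}{g(0)}+\int_0^1q\Big(p'+c+\frac fp\Big)ds
\]
over the convex and weakly-$*$ compact set $\{q\in L^\infty:0\leq q\leq1/g\}$. The function $\mathcal L$ is continuous and affine in $q$. It is continuous and convex in $p$, because $f\geq0$. By the minimax theorem \cite{Sion}, there is a single $q$ such that $\mathcal L(p,q)\geq E(c)$ for all $p$.

Replacing $p$ by $kp$ and letting $k\to\infty$, we see that the linear form $p\mapsto p(0)/g(0)+\int qp'$ is positive. It is therefore a finite measure $\pi\geq0$ on $[0,1]$, equal to $-q'$ on $(0,1)$. Thus $q$ is nonincreasing, and
\[
E(c)\leq c\int_0^1q\,ds+\int p\,d\pi+\int_0^1\frac{qf}p\,ds .
\]
By density, this holds for every Borel function $p$ lying between two positive constants. Let $\pi_a$ be the density of the absolutely continuous part of $\pi$, and let $N$ be a Lebesgue null set carrying its singular part. Taking $p=\eta+\one_{N^c}\sqrt{qf/(\pi_a+\eta)}$ and letting $\eta\to0$, we get
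\[
E(c)\leq c\int_0^1q\,ds+2\int_0^1\sqrt{q\pi_af}\,ds .
\]
Finally, extend $q$ by $0$ beyond $1$, and set $q_\eta(s)=\int q(s+\eta r)\varrho(r)\,dr$, where $\varrho$ is a mollifier supported in $(0,1)$. These weights are admissible in \eqref{dual}. Almost everywhere, $q_\eta\to q$ and $\liminf(-q_\eta')\geq\pi_a$. Fatou's lemma gives $E(c)\leq E_*(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The two lemmas and Theorem~\ref{thm:gamma}(i) give $E\leq E_*\leq\Eb\leq E$, which is (i).

Statement (ii) is local, so by Lemma~\ref{lem:reg} we may assume that the $u_k$ are smooth, with $e_k=e_{\eps_k}(u_k)$ bounded in $L^1$. Take $q(s)=(1-s)/g(1)$. By \eqref{entropy},
\[
X_k+\big(e_k-q(u_k)L_{\eps_k}u_k\big)=e_k+\partial_t\Phi(u_k)-\eps_k\Delta\Phi(u_k).
\]
Both terms on the left are nonnegative, and testing with a cut-off shows that they are bounded in $L^1_{\rm loc}$. Hence $\nabla_x\Psi(u_k)$ and $\partial_t\Phi(u_k)-\eps_k\Delta\Phi(u_k)$ are bounded in $L^1_{\rm loc}$.

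The functions $\Phi$ and $\Psi$ are continuous and increasing. By the first bound, $\Phi(u_k)$ is close in $L^1_{\rm loc}$ to its mollification in $x$, uniformly in $k$. By the second one, this mollification is bounded in $W^{1,1}_{\rm loc}$. So $(u_k)$ is relatively compact in $L^1_{\rm loc}$. By \eqref{MM}, $q(u_k)f(u_k)\to0$ in $L^1_{\rm loc}$, and every limit takes only the values $0$ and $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bi}}

For $0<a\leq\frac12$, let $\sigma_a=G(-1,0)$, computed with $f(u)=u(1-u)(u-a)$. This is the cost per unit volume of clearing a large region. We use the same profile $\psi$ for all $a\in[\frac14,\frac12]$.

\begin{lemma}\label{lem:balanced}
We have $\sigma_{1/2}=0$, and $\sigma_a\to0$ as $a\uparrow\frac12$.
\end{lemma}

\begin{proof}
Let $a=\frac12$ and $\sigma=\sigma_{1/2}$. We show that any clearing strategy can be improved by a fixed factor, by leaving some strips untreated.

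Let $w$ be a periodic front with normal $(-1,0)$ and mean cost at most $\sigma+\eta$. We may assume that its cell is $(0,R)^d$. Choose $T_0$ such that $w=1$ for $t\leq-T_0$ and $w\leq\frac18$ for $t\geq T_0$. Let $M$ be given by Proposition~\ref{prop:ext}, and let $\ell$ be a large multiple of $2R$. For $0\leq x_1\leq M\ell$ and $t\leq T_0$, set
\[
\rho=e^{\lambda(\ell/2-x_1)}+e^{\lambda(x_1-M\ell+\ell/2)},\qquad v=\mn_\tau(w+\rho,1).
\]
For small $\tau$, we have $v=1$ for $t\leq-T_0$ and near $x_1\in\{0,M\ell\}$. We extend $v$ periodically in $x_1$. On $\{w+\rho\leq1\}$, we have $\ell/2\leq x_1\leq M\ell-\ell/2$. By Lemma~\ref{lem:paste}, the cost of $v$ per unit volume of $\RR^d$ is at most
\[
\Big(1-\frac1M\Big)(\sigma+\eta)+\frac{CT_0+1}{M\ell}
\]
if $\tau$ is small enough.

For $t\geq T_0$, we continue $v$ as the solution of $L_1v=0$, at no cost. For large $\ell$, we have $v(T_0,x)\leq\frac14$ when $\ell\leq x_1\leq(M-1)\ell$. By Proposition~\ref{prop:ext} and comparison, $v$ tends to $0$ uniformly as $t\to\infty$. The states $v(z/\eps)$ thus converge to $\one_{\{t<0\}}$, and Lemma~\ref{lem:cube} shows that $\sigma$ is at most the quantity above. Letting $\ell\to\infty$ and then $\eta\to0$ gives $\sigma\leq(1-1/M)\sigma$. Hence $\sigma=0$.

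Finally, let $w$ be a fixed periodic front with normal $(-1,0)$. For all $a\in[\frac14,\frac12]$, the function $e_1(w)$ vanishes outside a fixed bounded time interval, on which $w$ is bounded below. Its mean cost is therefore continuous in $a$. So $\sigma_a$ is upper semicontinuous, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:planar}
For $0<a<\frac12$ and $c>c^*$, every solution of \eqref{front} satisfies $\mu(\RR)\geq(c-c^*)/6$.
\end{lemma}

\begin{proof}
Set $p(s)=s(1-s)/\sqrt2$ and $r(s)=\sqrt2(s-a)$, so that $f=rp$ and $p'+c^*+r=0$. The function $W=U'-p(U)$ has locally bounded variation, and
\[
W'=\mu-(c-c^*)U'+r(U)W .
\]
Since $U'$ is integrable, $W$ tends to $0$ along sequences going to $\pm\infty$. Choose $x_0$ with $U(x_0)=a$. On $(-\infty,x_0)$ we have $r(U)\leq0$, and Duhamel's formula gives $W(x_0^-)\leq\mu((-\infty,x_0))$.

On $[a,1]$, consider the $C^1$ weight
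\[
q(s)=\Big(\frac sa\Big)^{2a}\Big(\frac{1-s}{1-a}\Big)^{2-2a}.
\]
It satisfies $q(a)=1$ and $q'p=-rq\leq0$. On $[x_0,\infty)$, we have
\[
(q(U)W)'=q(U)\mu-(c-c^*)q(U)U'+q'(U)W^2\leq\mu-(c-c^*)q(U)U' .
\]
Integrating, we get $(c-c^*)\int_a^1q\,ds\leq\mu([x_0,\infty))+W(x_0^-)\leq\mu(\RR)$. To conclude, note that $q(s)\geq(1-s)^2/(1-a)^2$, whence $\int_a^1q\,ds\geq(1-a)/3\geq\frac16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Let $c>c^*$. By Theorem~\ref{thm:gamma}(i),
\[
0<\Eb(c)\leq G(-c^*,n)+(c-c^*)G(-1,0)=\sigma_a(c-c^*),
\]
and $\sigma_a\to0$ by Lemma~\ref{lem:balanced}. The bound on $E$ follows from Lemma~\ref{lem:planar} and $g\leq g(1)$.
\end{proof}

\section{Comments on the method and on its scope}\label{sec:comments}

\subsection{The multiplier as a feedback}

The weight $q$ in \eqref{dual} is the adjoint state of the planar problem, written as a function of the density. For instance, when $g=1$ and $f$ is concave, the optimal front of \cite{BCS1} vanishes for $x\leq0$ and is uncontrolled for $x>0$. The corresponding weight is $q(U(x))=e^{cx}U'(x)/U'(0^+)$.

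For general $g$, the quantity $1-qg$ plays the role of the switching function of \cite{ADPV}. Equality in \eqref{entropy} requires it to vanish where the control acts. On an interval where it vanishes, equality in \eqref{MM} gives the singular arc $(U')^2=fg/g'$. This argument relies on $f\geq0$. Theorem~\ref{thm:bi} shows that no other argument can give the optimality of planar fronts for all bistable reactions.

\subsection{Other formulations}

The lower bound was proved for all states with $e_\eps(u)\in L^1$, and the upper bound with exact solutions. Theorem~\ref{thm:gamma} therefore also holds for the one-sided functional $u\mapsto J(e_\eps(u))$, in which adding individuals is free.

As in the question raised in \cite{BCS1,Bressan}, we have computed the limit at characteristic functions, with no prescribed initial datum. In case (M), no other limits have finite cost. In case (B), other limits exist, for example the constant $u=a$, and we do not treat them. Nor do we treat $d=1$, where the effort cannot be averaged along the boundary.

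\section{Conclusion}

We have shown that, at large scales, the cost of steering an invasive population along a moving set is a boundary functional with a convex effort. For a monostable population, this effort is the one of the best planar front, and no irregular or time-dependent strategy does better. For a bistable population, such strategies can be much cheaper, because well-placed untreated zones disappear by themselves.

It would be interesting to find the rate at which $\sigma_a$ tends to $0$, and to know whether $\Eb=E$ for some bistable reactions. Another natural step is to treat systems, such as those describing the sterile insect technique.

\appendix
\section{Invasion and extinction properties}\label{app}

\subsection*{Proof of Proposition~\ref{prop:inv}}

We use the following result of Aronson and Weinberger \cite{AW}. Under (M) or (B), and \eqref{H}, there are $b\in(0,1)$ and a ball $B$ such that the solution $\underline w$ of $L_1\underline w=0$ starting from $b\one_B$ satisfies $\min_{|x|\leq c't}\underline w(t,x)\to1$ for every $c'\in(0,|c^*|)$.

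Let $\overline w$ and $w$ be the uncontrolled solutions starting from $\one_B$ and $u(0,\cdot)\one_B$, and let $\Lambda$ be the Lipschitz constant of $f$. Fix $t_1\geq1$ such that $\overline w(t_1,\cdot)\geq(1+b)/2$ on $B$. The heat kernel at time $t_1$ is at most $1$, so $\overline w-w\leq e^{\Lambda t_1}\eta$ at this time. If $\eta_0$ is small, it follows that $w(t_1,\cdot)\geq b\one_B$, and $w(t,\cdot)\geq\underline w(t-t_1,\cdot)$ for $t\geq t_1$. We can thus choose $\tau$, independently of $u$, such that
\[
\int_{y+B}(1-w(s,x))\,dx\leq\eta/2\qquad\text{for }s\geq\tau,\ |y|\leq cs .
\]

The function $Z=(w-u)_+$ takes values in $[0,1]$ and vanishes at $t=0$. By Kato's inequality, $\partial_tZ-\Delta Z\leq\Lambda Z+[L_1u]_+$ in $D$. We test this with $\chi(x)=e^{-\sqrt{1+|x|^2}}\zeta(x/M)$, where $\zeta$ is a cut-off supported in $B_1$ and equal to $1$ on $B_{1/2}$. For $M\geq1$, we have $\Delta\chi\leq C\chi+Ce^{-|x|}\one_{\{|x|>M/2\}}$. Gronwall's lemma gives
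\[
\int\chi\,Z(s,\cdot)\,dx\leq C_\tau\big(\gamma+e^{-M/4}\big)\qquad\text{for }s\leq2\tau .
\]
For large $M$, the function $\chi$ is bounded below on the balls $y+B$, $|y|\leq2c\tau$, independently of $M$. Taking $M$ large and $\gamma$ small yields $\int_{y+B}Z(s,\cdot)\leq\eta/2$, and the result follows.\qed

\subsection*{Proof of Proposition~\ref{prop:ext}}

Let $\mathcal W(s)=s^2(1-s)^2/4$, so that $\mathcal W'=-f$. The standing front $U_0(x)=(1+e^{-x/\sqrt2})^{-1}$ satisfies $U_0'=\sqrt{2\mathcal W(U_0)}$. Let $\widetilde w$ be the solution starting from $1$ on $x\leq0$ and $\frac14$ on $x>0$. By Fife and McLeod \cite[Lemma~4.1]{FM}, there are $C_1,\gamma>0$ such that $\widetilde w(t,x)\leq U_0(C_1-x)+C_1e^{-\gamma t}$.

At $t=0$, we have $w(0,x)-\widetilde w(0,x-\ell)\leq e^{x-(M-1)\ell}$. Since $|f'|\leq1$, comparison gives $w(t,x)\leq\widetilde w(t,x-\ell)+e^{x-(M-1)\ell+2t}$. Take $t_1=\ell/\gamma$ and $M\geq4+4/\gamma$. As $w$ is even,
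\begin{equation}\label{t1}
w(t_1,x)\leq U_0(\ell+C_1-|x|)+(C_1+1)e^{-\ell}\qquad\text{for }|x|\leq M\ell/2 .
\end{equation}

Set $y=\ell+C_1+1$ and $\beta=1-U_0(y)$, which is of order $e^{-\ell/\sqrt2}$. Let $V$ solve $V''+f(V)=0$ with $V(0)=1-\beta$ and $V'(0)=0$. Then $(V')^2=2(\mathcal W(V)-\mathcal W(\beta))$, and $V$ decreases to its minimum $\beta$, first reached at some $X>0$. For $\beta\leq\frac14$ and $\beta\leq s\leq\frac12$, we have $\mathcal W(s)-\mathcal W(\beta)\geq(s^2-\beta^2)/32$. Therefore
\[
X\leq8\int_\beta^{1/2}\frac{ds}{\sqrt{s^2-\beta^2}}\leq8\log\frac1\beta\leq6\ell\qquad\text{for large }\ell .
\]
We also require $M\geq13$. Let $\overline V$ be the $M\ell$-periodic function equal to $V$ for $|x|\leq X$ and to $\beta$ for $X\leq|x|\leq M\ell/2$. Since $f(\beta)<0$, it is a stationary supersolution and not a solution.

The function $U_0^{-1}\circ\overline V$ is $1$-Lipschitz, so $\overline V(x)\geq\max\{U_0(y-|x|),\beta\}$. Set $s=y-1-|x|$. If $U_0(s)\leq\beta/2$, then $\overline V(x)-U_0(s)\geq\beta/2$. Otherwise $U_0\in[\beta/2,1-\beta]$ on $[s,s+1]$, hence $U_0'\geq\beta/6$ there, and $\overline V(x)-U_0(s)\geq\beta/6$. As $e^{-\ell}=o(\beta)$, we deduce from \eqref{t1} that $w(t_1,\cdot)\leq\overline V$ for large $\ell$.

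The solution starting from $\overline V$ decreases in time and converges uniformly to a periodic steady state $Z$, with $0\leq Z<\overline V$. Then $\min Z<\beta$ and $\max Z<1-\beta$. Conservation of energy gives $\mathcal W(\max Z)=\mathcal W(\min Z)<\mathcal W(\beta)$, so that $\max Z<\beta$. Thus $Z''=-f(Z)\geq0$, and periodicity forces $Z=0$. We conclude by comparison.\qed

\begin{thebibliography}{99}\small

\bibitem{AHR} M.~Alfaro, F.~Hamel, and L.~Roques. Propagation or extinction in bistable equations: the non-monotone role of initial fragmentation. arXiv:2304.00828, 2023.

\bibitem{ADPV} L.~Almeida, M.~Duprez, Y.~Privat, and N.~Vauchelet. Optimal control strategies for the sterile mosquitoes technique. \emph{J. Differential Equations}, 311:229--266, 2022.

\bibitem{ALV} L.~Almeida, A.~L\'eculier, and N.~Vauchelet. Analysis of the ``rolling carpet'' strategy to eradicate an invasive species. \emph{SIAM J. Math. Anal.}, 55:275--309, 2023.

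\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{ABC} N.~Ansini, A.~Braides, and V.~Chiad\`o Piat. Gradient theory of phase transitions in composite media. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 133:265--296, 2003.

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.}, 30:33--76, 1978.

\bibitem{BD} R.~D. Benguria and M.~C. Depassier. Variational characterization of the speed of propagation of fronts for the nonlinear diffusion equation. \emph{Comm. Math. Phys.}, 175:221--227, 1996.

\bibitem{BT1} S.~Bianchini and C.~Trifone. Traveling profiles and control cost for a PDE describing the evolution of invasive species. arXiv:2606.23979, 2026.

\bibitem{BT2} S.~Bianchini and C.~Trifone. Some counterexamples concerning a model of eradication of invasive species. arXiv:2610.11604, 2026.

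\bibitem{Bressan} A.~Bressan. Results and open questions on the boundary control of moving sets. arXiv:2502.06050, 2025.

\bibitem{BCS1} A.~Bressan, M.~T. Chiri, and N.~Salehi. On the optimal control of propagation fronts. \emph{Math. Models Methods Appl. Sci.}, 32:1109--1140, 2022.

\bibitem{BCS2} A.~Bressan, M.~T. Chiri, and N.~Salehi. Optimal control of moving sets. \emph{J. Differential Equations}, 361:97--137, 2023.

\bibitem{BMS} A.~Bressan, E.~M. Marchini, and V.~Staicu. Optimally controlled moving sets with geographical constraints. arXiv:2502.05968, 2025.

\bibitem{FM} P.~C. Fife and J.~B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Rational Mech. Anal.}, 65:335--361, 1977.

\bibitem{FMu} I.~Fonseca and S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.}, 23:1081--1098, 1992.

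\bibitem{MM} L.~Modica and S.~Mortola. Un esempio di $\Gamma^-$-convergenza. \emph{Boll. Un. Mat. Ital. B (5)}, 14:285--299, 1977.

\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176, 1958.

\end{thebibliography}

\end{document}
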